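# Truthful Mediators for Approximately Optimal Flow via Averaged Tolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can selfish players be steered to a nearly optimal flow by a toll setter who must first ask them where they are going? Rogers, Roth, Ullman and Wu answered this question with a mediator built from jointly differentially private convex optimization. We give a short, elementary proof of their theorem using a deterministic mediator. It replaces each marginal-cost toll by a moving average and suggests a flow that minimizes the resulting potential. Adding up the players' equilibrium conditions shows that one report has little effect on the price of any route. With $n$ players and $m$ edges, the gain from deviating and the excess average latency are both $O(mn^{3/4})$, compared with the original bounds of $\tilde O(m^{3/2}n^{4/5})$ and $\tilde O(mn^{4/5})$.

## 1 Introduction

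In an atomic routing game, each of $n$ commuters picks a route through a network of $m$ roads, and each road slows down as more commuters use it. A planner who wants a low average travel time faces two obstacles:

1. Commuters ignore the delay they cause to others. Tolls can correct this, but the right tolls depend on everyone's source and destination.
2. Only the commuters know their sources and destinations, and they may lie to influence the tolls or the routes of others.

Rogers, Roth, Ullman and Wu [RRUW15] address both obstacles with a *weak mediator*. It collects reports, posts one constant toll per edge, and suggests routes, but it cannot compel anyone to participate, tell the truth, or obey. Their main theorem concerns convex Lipschitz latencies. It gives a mediator under which *good behavior*, meaning a truthful report followed by obedience, is an $\tilde O(m^{3/2}n^{4/5})$-approximate ex-post Nash equilibrium. The resulting average latency is within $\tilde O(mn^{4/5})$ of the optimum.

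Their proof limits the influence of a report through differential privacy. It solves a Lagrangian game by private gradient descent, rounds the solution randomly, and computes tolls from noisy congestion. It then counts and reroutes the players left unsatisfied. We show that the theorem can be proved without any of these steps.

### 1.1 Our Techniques and Main Results

Call the latency of an edge plus its toll the *price* of the edge. The proof rests on three observations.

1. A player cares about the others only through the prices. It is therefore enough that her suggested route is nearly cheapest and that her report barely moves the prices. The routes of the other players may change arbitrarily.
2. If each price is a non-decreasing Lipschitz function of congestion, then equilibrium prices are automatically insensitive to one report, whichever equilibrium is selected.
3. Marginal-cost tolls are non-decreasing but can be very steep. Averaging them over $h$ consecutive congestion levels reduces their slope to $O(n/h)$ and costs only $O(mh)$ in average latency.

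Taking $h\approx n^{3/4}$ gives our result.

**Theorem 1.1 (Informal).** *Routing games with convex Lipschitz latencies admit a deterministic mediator under which good behavior is an $O(mn^{3/4})$-approximate ex-post Nash equilibrium and yields average latency within $O(mn^{3/4})$ of the optimum.*

This implies the main theorem of [RRUW15], with the same range of tolls, weaker hypotheses, and no failure probability. The proof is complete by the end of Section 3, and the only outside result it uses is the Cauchy–Schwarz inequality. Section 4 adds a polynomial-time variant. Unlike the mediator of [RRUW15], ours is not jointly differentially private. Privacy is a tool in their proof and is not among the conclusions of their main theorem.

### 1.2 Related Work

The model and the theorem are due to [RRUW15], and theirs is the only earlier proof we know. It builds on the private mediators of [KPRU14, RR14], which select an equilibrium without setting tolls.

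Marginal-cost tolls are classical [BMW56], and the potential function is Rosenthal's [Ros73]. The fact that these tolls turn the potential into the total latency is also used in [RRUW15]. The principle that a participant who can barely move prices has little reason to lie goes back at least to Roberts and Postlewaite [RP76].

Our stability lemma adapts a standard method from the sensitivity analysis of traffic equilibria, in which the variational inequalities of two equilibria are added [DN84]. The closest quantitative result we know is by Wu and Möhring [WM20]. For non-atomic games with Lipschitz costs, they show that an $\varepsilon$-approximate equilibrium has cost within $O(\sqrt\varepsilon)$ of an exact one, and they bound the effect of a change in demand. Related estimates compare atomic and non-atomic equilibria in [CSSS20, WMRX20].

Trading accuracy for smoothness is familiar in optimization [Nes05], and Cummings et al. [CLRRW15] regularize a convex program so that its prices coordinate a large population. Our contribution is to combine smoothed tolls with equilibrium sensitivity to obtain a truthful mediator.

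## 2 Model

### 2.1 The Routing Game Problem

Fix a directed graph $G=(V,E)$ with $m$ edges and latency functions $\ell_e:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$. Each player $i\in[n]$ has a *demand* $s_i\in\mathcal S=V\times V$. Her *routes* are the unsplittable unit flows from her source to her destination. They form a nonempty set $\mathcal F(s_i)\subseteq\{0,1\}^E$, and we identify a route with its set of edges.

A *flow* is a tuple $\mathbf x\in\mathcal F(\mathbf s)=\prod_i\mathcal F(s_i)$. Its *congestion* is $\mathbf y=\sum_i x_i\in\{0,\dots,n\}^E$, and its average latency is
$$
\phi(\mathbf x)=\frac1n\sum_{e\in E}y_e\,\ell_e(y_e).
$$
Let $\mathrm{OPT}(\mathbf s)$ be the minimum of $\phi$ on $\mathcal F(\mathbf s)$. A flow $\mathbf x\in\mathcal F(\mathbf s)$ is *$\eta_{opt}$-approximately optimal* if $\phi(\mathbf x)\le\mathrm{OPT}(\mathbf s)+\eta_{opt}$.

**Assumption 2.1.** Each $\ell_e$ is non-decreasing, convex and $\gamma$-Lipschitz, where $\gamma>0$ is a constant.

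In [RRUW15] the latencies must also be twice differentiable and satisfy $\ell_e(n)\le n$. Our main theorem needs neither condition.

### 2.2 Mediators

Each player sends the mediator a report $r_i\in\mathcal S\cup\{\bot\}$, where $\bot$ means that she opts out. We set $\mathcal F(\bot)=\{0\}$ and treat a reported pair with no route as $\bot$. The mediator returns a suggested flow $\mathbf x\in\mathcal F(\mathbf r)$ and constant tolls $\tau\in\mathbb R^E$.

An action of player $i$ consists of a report and a rule for turning the mediator's suggestion into a route for her true demand. A player who opts out simply picks such a route. Her cost is the sum, over the edges she uses, of the toll and the latency at the realized congestion. *Good behavior* is to report $s_i$ and take the suggested route.

**Definition 2.2 (Ex-Post Nash Equilibrium).** Good behavior is an *$\eta$-approximate ex-post Nash equilibrium* if, for every demand profile $\mathbf s$, no player can lower her cost by more than $\eta$ by changing her action while the others keep to good behavior.

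**Definition 2.3 (Prices).** The *prices* of an output $(\mathbf x,\tau)$ with congestion $\mathbf y$ are $p_e=\ell_e(y_e)+\tau_e$. The flow $\mathbf x\in\mathcal F(\mathbf r)$ is *$\rho$-cheapest* for $p$ if
$$
\langle p,x_i\rangle\le\langle p,z\rangle+\rho\qquad\text{for all } i\in[n]\text{ and } z\in\mathcal F(r_i).
$$

The following lemma reduces incentives to two properties of the prices.

**Lemma 2.4.** *Suppose that a deterministic mediator satisfies the following.*

1. *Its suggested flow is always $\rho$-cheapest for its prices.*
2. *Changing one report changes the prices by at most $\sigma$ in the norm $\|\cdot\|_1$.*

*Then good behavior is a $(\rho+\sigma)$-approximate ex-post Nash equilibrium.*

*Proof.* Let $\mathbf x$ and $p$ be the flow and prices under truthful reports. Good behavior costs player $i$ exactly $\langle p,x_i\rangle$.

Suppose she deviates. Let $\mathbf x'$, $\mathbf y'$ and $p'$ be the mediator's new flow, congestion and prices, and let $z\in\mathcal F(s_i)$ be the route she actually takes. Each edge of $z$ then carries $y'_e-x'_{i,e}+1\ge y'_e$ players. Since latencies are non-decreasing, she pays at least
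$$
\langle p',z\rangle\ \ge\ \langle p,z\rangle-\sigma\ \ge\ \langle p,x_i\rangle-\rho-\sigma.\qquad\blacksquare
$$

We can now state the main theorem precisely.

**Theorem 2.5.** *Under Assumption 2.1 there is a deterministic mediator, with tolls in $[0,n\gamma]$, for which good behavior is an $\eta$-approximate ex-post Nash equilibrium and results in an $\eta_{opt}$-approximately optimal flow, where*
$$
\eta=6\gamma mn^{3/4}\qquad\text{and}\qquad\eta_{opt}=\gamma mn^{3/4}.
$$

Since $mn^{3/4}\le mn^{4/5}\le m^{3/2}n^{4/5}$, this implies [RRUW15, Theorem 2.8] for every failure probability $\beta>0$.

## 3 Flow Mediator with Averaged Tolls

Set
$$
h=\lceil n^{3/4}\rceil\qquad\text{and}\qquad L=2\gamma n^{1/4}.
$$
The *marginal-cost toll* at integer congestion $1\le k\le n$ is
$$
\tau^*_e(k)=(k-1)\bigl(\ell_e(k)-\ell_e(k-1)\bigr),
$$
and we put $\tau_e^*(k)=0$ for $k\le0$. For $0\le k\le n$, define the *averaged toll* and the corresponding price function by
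$$
t_e(k)=\frac1h\sum_{j=0}^{h-1}\tau^*_e(k-j),\qquad c_e(k)=\ell_e(k)+t_e(k).
$$
The *potential* of a flow $\mathbf x$ with congestion $\mathbf y$ is
$$
\Psi(\mathbf x)=\sum_{e\in E}\sum_{k=1}^{y_e}c_e(k).
$$

> **Algorithm 1: AvgToll**
>
> **Input:** reports $\mathbf r$.
>
> 1. Let $\mathbf x$ minimize $\Psi$ over the finite set $\mathcal F(\mathbf r)$, breaking ties by any fixed rule.
> 2. Suggest $x_i$ to each player $i$, and post the constant toll $\tau_e=t_e(y_e)$ on each edge $e$.

The prices of this output are $c(\mathbf y):=(c_e(y_e))_{e\in E}$. We first study the effect of averaging, and then verify the two hypotheses of Lemma 2.4.

### 3.1 Averaged Tolls

Averaging bounds the slope of the prices while keeping the potential close to the total latency.

**Lemma 3.1.** *The averaged tolls lie in $[0,n\gamma]$. For every edge $e$, every $1\le k\le n$, and every flow $\mathbf x$,*
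$$
0\le c_e(k)-c_e(k-1)\le L,\tag{1}
$$
$$
0\le \phi(\mathbf x)-\tfrac1n\Psi(\mathbf x)\le\gamma mn^{3/4}.\tag{2}
$$

*Proof.* By Assumption 2.1, the increments $\ell_e(k)-\ell_e(k-1)$ lie in $[0,\gamma]$ and are non-decreasing in $k$. Hence $\tau^*_e$ is non-decreasing with values in $[0,n\gamma]$, and its averages lie in the same interval. Moreover,
$$
t_e(k)-t_e(k-1)=\frac{\tau_e^*(k)-\tau_e^*(k-h)}h\in\Bigl[0,\frac{n\gamma}h\Bigr].
$$
This gives (1), because $\gamma+n\gamma/h\le L$.

For (2), note that $\ell_e(k)+\tau^*_e(k)=k\ell_e(k)-(k-1)\ell_e(k-1)$. The sum of this expression over $k=1,\dots,y$ is $y\ell_e(y)$. Therefore, for $0\le y\le n$,
$$
y\ell_e(y)-\sum_{k=1}^yc_e(k)
=\frac1h\sum_{j=0}^{h-1}\sum_{k=1}^y\bigl(\tau^*_e(k)-\tau^*_e(k-j)\bigr)
=\frac1h\sum_{j=0}^{h-1}\ \sum_{k=y-j+1}^{y}\tau^*_e(k).
$$
The last inner sum has $j\le h-1\le n^{3/4}$ terms, each in $[0,n\gamma]$. So the whole expression lies in $[0,\,n\gamma\cdot n^{3/4}]$. Take $y=y_e$, sum over the edges, and divide by $n$. $\blacksquare$

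**Remark 3.2.** Without averaging, (1) can fail. For even $n\ge4$, take a smooth convex latency that vanishes on $[0,n/2]$ and has slope $1$ from $n/2+1$ onward. Then $\gamma=1$, but $\tau_e^*(n/2)=0$ and $\tau_e^*(n/2+2)=n/2+1$. Appendix B of [RRUW15] treats $\tau_e^*$ as $\gamma$-Lipschitz, and this example shows that the stated hypotheses do not imply that property. Our proof does not use it.

### 3.2 Stability of the Prices

We begin with the usual potential argument.

**Lemma 3.3.** *A minimizer $\mathbf x$ of $\Psi$ over $\mathcal F(\mathbf r)$ is $mL$-cheapest for $p=c(\mathbf y)$.*

*Proof.* Take any flow $\mathbf x$, let $p=c(\mathbf y)$, and move player $i$ to a route $z\in\mathcal F(r_i)$. By (1),
$$
\Psi(z,\mathbf x_{-i})-\Psi(\mathbf x)
=\sum_{e\in z\setminus x_i}c_e(y_e+1)-\sum_{e\in x_i\setminus z}c_e(y_e)
\le\langle p,z-x_i\rangle+mL.\tag{3}
$$
When $\mathbf x$ is a minimizer, the left side is nonnegative. $\blacksquare$

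The next lemma takes the place of differential privacy.

**Lemma 3.4.** *Let $\mathbf r$ and $\mathbf r'$ agree except possibly in the report of player $i$. Suppose $\mathbf x\in\mathcal F(\mathbf r)$ is $\rho$-cheapest for $p=c(\mathbf y)$ and $\mathbf x'\in\mathcal F(\mathbf r')$ is $\rho$-cheapest for $p'=c(\mathbf y')$. Then*
$$
\|p-p'\|_1^2\le mnL\,(2\rho+mL).
$$

*Proof.* A player $j\ne i$ has the same routes available in both profiles. Thus $\langle p,x_j-x'_j\rangle\le\rho$ and $\langle p',x'_j-x_j\rangle\le\rho$, and adding gives
$$
\langle p-p',x_j-x_j'\rangle\le2\rho .
$$
For player $i$ we use only that $|p_e-p'_e|\le nL$ by (1), so that $\langle p-p',x_i-x'_i\rangle\le mnL$. Summing over all players,
$$
\langle p-p',\mathbf y-\mathbf y'\rangle\le n(2\rho+mL).
$$
By (1), each $c_e$ is non-decreasing and $L$-Lipschitz, so
$$
(p_e-p_e')^2\le L\,(p_e-p_e')(y_e-y_e').
$$
The Cauchy–Schwarz inequality now gives
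$$
\|p-p'\|_1^2\le m\sum_e(p_e-p'_e)^2\le mL\,\langle p-p',\mathbf y-\mathbf y'\rangle\le mnL\,(2\rho+mL).\qquad\blacksquare
$$

### 3.3 Analysis of AvgToll

*Proof of Theorem 2.5.* The tolls lie in $[0,n\gamma]$ by Lemma 3.1. By Lemmas 3.3 and 3.4, AvgToll satisfies the hypotheses of Lemma 2.4 with $\rho=mL$ and $\sigma=mL\sqrt{3n}$. The gain from any deviation is therefore at most
$$
mL\bigl(1+\sqrt{3n}\bigr)\le2(1+\sqrt3)\,\gamma mn^{3/4}\le6\gamma mn^{3/4}.
$$

Under good behavior, the realized flow $\mathbf x$ minimizes $\Psi$ over $\mathcal F(\mathbf s)$. Let $\mathbf x^*$ be an optimal flow. Applying (2) to both flows,
$$
\phi(\mathbf x)-\gamma mn^{3/4}\le\tfrac1n\Psi(\mathbf x)\le\tfrac1n\Psi(\mathbf x^*)\le\phi(\mathbf x^*)=\mathrm{OPT}(\mathbf s).\qquad\blacksquare
$$

## 4 Computing an Approximately Optimal Flow Efficiently

Like the main theorem of [RRUW15], Theorem 2.5 asserts only that a mediator exists. To make ours efficient, replace Step 1 of AvgToll by the following local search, with all choices made by a fixed rule.

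> Start from any $\mathbf x\in\mathcal F(\mathbf r)$. While some player $i$ has a route $z\in\mathcal F(r_i)$ with $\langle c(\mathbf y),x_i-z\rangle>2mL$, move her to $z$ and update $\mathbf y$.

The prices are nonnegative, so each test of the loop condition takes at most $n$ shortest-path computations.

**Theorem 4.1.** *Suppose that Assumption 2.1 holds and that $\ell_e(n)\le n$ for every edge. Then the search stops after at most $n^2/\gamma$ moves. The resulting mediator satisfies the conclusions of Theorem 2.5 with $\eta=9\gamma mn^{3/4}$ and $\eta_{opt}=5\gamma mn^{3/4}$.*

*Proof.* We have $0\le\Psi\le n\phi\le mn^2$. By (3), every move lowers $\Psi$ by more than $mL\ge m\gamma$. This bounds the number of moves.

The final flow is $2mL$-cheapest for its prices. Lemmas 3.4 and 2.4 bound the gain from deviating by $mL(2+\sqrt{5n})\le9\gamma mn^{3/4}$.

Finally, let $\mathbf x$ be the output under truthful reports, and let $\mathbf x^*$ be an optimal flow with congestion $\mathbf y^*$. Since each $c_e$ is non-decreasing,
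$$
\Psi(\mathbf x)-\Psi(\mathbf x^*)\le\langle c(\mathbf y),\mathbf y-\mathbf y^*\rangle=\sum_i\langle c(\mathbf y),x_i-x_i^*\rangle\le2mnL.
$$
Together with (2), this gives $\phi(\mathbf x)-\mathrm{OPT}(\mathbf s)\le\gamma mn^{3/4}+2mL\le5\gamma mn^{3/4}$. $\blacksquare$
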